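\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\disc}{disc}

\title{Lines on sextic surfaces with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of lines on a non-degenerate sextic surface in $\PP^4$ that is not ruled by lines. If the surface is not a $K3$-sextic, the sharp bound is $25$ (or $26$ in characteristic~$2$), and we describe the extremal surfaces. Hence, the complex bounds $42$ and $36$ of Degtyarev and Rams, and their classification, need no assumption on the singularities. The bound $42$ fails in characteristic~$3$: the maximum over all fields and all sextics is $54$, attained only in an explicit pencil of singular $K3$-sextics.
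\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed, of characteristic $p\ge0$. By a \emph{sextic} we mean an integral surface $X\subset\PP^4$ of degree~$6$ that lies in no hyperplane and \emph{is not ruled by lines}. The number $N(X)$ of lines on~$X$ is then finite. A \emph{$K3$-sextic} is a complete intersection of a quadric and a cubic with at worst rational double points.

\subsection{Motivation}
Degtyarev~\cite{D} showed that a smooth complex $K3$-sextic has at most $42$ lines. Degtyarev and Rams \cite[Theorem~1.1]{DR} extended this bound to all complex $K3$-sextics, lowered it to $36$ for the singular ones, and classified those with at least $36$ lines. In~\cite{DR:max}, they found equations of the sextics with $42$ lines and observed that this number is attained whenever $p\ne3$.

The theorem of~\cite{DR} has two hypotheses: the surface is a $K3$-sextic, and the field is~$\mathbb C$. Both are needed for its proof, which rests on the Torelli theorem. For quartics in~$\PP^3$, the effect of dropping either one has been studied. A complex non-$K3$ quartic not ruled by lines has at most $31$ lines, see \cite{DR:quartics} and the earlier paper~\cite{GR}. In characteristic~$3$, the maximum for smooth quartics grows from $64$ to $112$, see~\cite{RS:112}. Here, we drop both hypotheses for sextics. Unlike quartics, these surfaces need not be complete intersections, and the extremal non-$K3$ ones are not.

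\subsection{Main results}

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Let $X$ be a sextic that is not a $K3$-sextic.
\begin{enumerate}
\item One has $N(X)\le25$ if $p\ne2$ and $N(X)\le26$ if $p=2$.
\item One has $N(X)\ge25$ if and only if $X$ is one of the conic bundles constructed in Example~\ref{ex.25} from five lines and a point in~$\PP^2$.
\item If $X$ is a complete intersection, then $N(X)\le24$.
\end{enumerate}
These bounds are sharp in each characteristic.
\end{theorem}

Together with \cite[Theorem~1.1]{DR}, this gives the following statement, in which $X$ is assumed neither normal nor a complete intersection.

\begin{corollary}\label{cor.main}
Every complex sextic $X$ has at most $42$ lines, and at most $36$ if it is singular. If $N(X)\ge26$, then $X$ is a $K3$-sextic. In particular, \cite[Table~1]{DR} lists all complex sextics with at least $36$ lines.\qed
\end{corollary}

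The assumption on the field cannot simply be omitted. The optimal statement without either hypothesis is as follows.

\begin{theorem}[see \S\ref{proof.54}]\label{th.54}
In any characteristic, a sextic $X$ has at most $54$ lines. One has $N(X)=54$ if and only if $p=3$ and $X$ is projectively equivalent to
\begin{equation}\label{eq.54}
X_\gamma\colon\quad z_0z_3=z_1z_2,\qquad w^3-z_0^2w=z_3(z_1^2-z_2^2+\gamma z_0^2)
\end{equation}
for some $\gamma\in\Bbbk$. Each $X_\gamma$ is a $K3$-sextic with one singular point, of type~$\mathbf A_2$.
\end{theorem}

\begin{addendum}[see \S\ref{proof.54}]\label{add}
If $p\ne3$, then $N(X)\le42$ unless, possibly, $X$ is a $K3$-sextic on a smooth quadric. If $p\ne2,3$, then $N(X)\le49$ in all cases.
\end{addendum}

Thus, the exact maximum is $42$ for $p=0$ and $54$ for $p=3$. We do not determine it for the other primes: our results place it between $42$ and $49$ if $p\ge5$, and between $42$ and $53$ if $p=2$. The proofs of Theorems~\ref{th.main} and~\ref{th.54} and Addendum~\ref{add} use neither~\cite{DR} nor a computer.

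\subsection{Contents of the paper}
In \S\ref{S.prelim}, we fix the notation and recall a few standard facts. In \S\ref{S.nonK3}, we prove Theorem~\ref{th.main} by the classical method of adjunction. Following~\cite{DR}, we call a $K3$-sextic \emph{special} if its quadric is singular. Special sextics are treated in \S\ref{S.special} by means of genus one pencils, and non-special ones in \S\ref{S.nonspecial}, where the proof of Theorem~\ref{th.54} is completed.

\section{Preliminaries}\label{S.prelim}

\subsection{Common notation}
Let $\pi\colon S\to X$ be the minimal resolution of the normalization of a sextic~$X$. We denote by $h$ the pull-back of the hyperplane class, by $K$ the canonical class of~$S$, and by $\rho$ its Picard number. The \emph{sectional genus} $g$ is given by $K\cdot h=2g-8$.

A \emph{line on~$S$} is the strict transform of a line of~$X$ not contained in $\Sing X$. It is a smooth rational curve~$l$ with $h\cdot l=1$, and $l\cdot m\in\{0,1\}$ for distinct lines $l,m$. The \emph{valency} $\val l$ is the number of lines $m$ with $l\cdot m=1$. If $\delta$ is the number of lines in $\Sing X$, then $S$ has $N(X)-\delta$ lines.

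By the Hodge index theorem, the form $\langle u,v\rangle:=-u\cdot v$ is positive definite on~$h^\perp$. We write $|u|^2:=\langle u,u\rangle$.

\subsection{The sectional genus}

\begin{lemma}\label{lem.genus}
One has $g+\delta\le4$. If $g+\delta=4$, then $X$ is a complete intersection of a quadric and a cubic and $|{-K}|\ne\varnothing$. If $g=4$, then $X$ is normal and $K=-Z$, where $Z\ge0$ is contracted by~$\pi$; moreover, $Z=0$ only if $X$ is a $K3$-sextic.
\end{lemma}

\begin{proof}
A general hyperplane section $C$ of~$X$ is integral and spans~$\PP^3$. Its preimage in~$S$ is an integral curve of arithmetic genus~$g$. It maps birationally to~$C$, and not isomorphically over the $\delta$ points on the singular lines. Hence, $g+\delta\le p_a(C)$.

Now we use Castelnuovo's argument. A general plane section of~$C$ consists of six points spanning the plane. No five of them are collinear, as the monodromy is transitive. Therefore, their Hilbert function $\eta$ satisfies $\eta(1)=3$, $\eta(2)\ge5$, $\eta(3)=6$, and
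\[
p_a(C)\le\sum_{n\ge1}(6-\eta(n))\le4.
\]
If $p_a(C)=4$, then $C$, and hence~$X$, is arithmetically Cohen--Macaulay with $\eta(2)=5$. So $X$ lies on an irreducible quadric and on a cubic not containing this quadric, and it equals their intersection.

In this case $\omega_X$ is trivial. Both the conductor of the normalization and the exceptional curves of the minimal resolution enter $K$ with non-positive coefficients, so that $K=-Z$ with $Z\ge0$. If $g=4$, the normalization is an isomorphism over~$C$. Then $X$ is regular in codimension one, hence normal. If also $Z=0$, its singularities are rational double points.
\end{proof}

\subsection{Elkies' bound}
The next estimate is due to Elkies, cf.\ \cite[\S\,2.3]{DR:quartics}.

\begin{lemma}\label{lem.Elkies}
Consider $n>0$ lines on~$S$ with $l^2=-2$ whose projections to~$h^\perp$ span a space of dimension at most $r\le21$. Let $d$ be their average valency within this set. Then
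\[
169n\le r(n+168+24d)\qquad\text{and}\qquad n\le\frac{216r}{169-5r}.
\]
\end{lemma}

\begin{proof}
The Gram matrix $G$ of the vectors $l-h/6$ has $13/6$ on the diagonal and $1/6-l\cdot m$ elsewhere. The first inequality is $(\operatorname{tr}G)^2\le r\operatorname{tr}G^2$. The sum of the entries of~$G$ is non-negative, whence $d\le2+n/6$. This gives the second one.
\end{proof}

\subsection{Genus one pencils}\label{s.pencils}
Let $S$ be a $K3$-surface; then $\rho\le22$. We use the following facts, see \cite{H,RSh}. An integral curve of square~$0$, as well as a cycle of $(-2)$-curves, is a fiber of a genus one fibration $S\to\PP^1$. A reducible fiber with $m$ components has Euler number $m$ if it is of type~$\mathrm I_m$, and $m+1$ otherwise. If it is not reduced, then $m\ge5$.

If the fibration is elliptic, the Euler numbers of its fibers add up to at most~$24$. Otherwise it is quasi-elliptic, and $\sum(m-1)=20$. In this case either $p=2$ and the reducible fibers are of types $\mathrm{III}$, $\mathrm I_{2n}^*$, $\mathrm{III}^*$, $\mathrm{II}^*$, or $p=3$ and they are of types $\mathrm{IV}$, $\mathrm{IV}^*$, $\mathrm{II}^*$.

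\section{Non-$K3$ sextics}\label{S.nonK3}

In this section, $X$ is not a $K3$-sextic. By Lemma~\ref{lem.genus}, either $K\cdot h<0$ or $-K$ is effective and non-zero. Hence, $S$ is birationally ruled.

\subsection{The adjoint class}

\begin{lemma}\label{lem.adj}
Let $D$ be a nef and big class on a smooth projective surface~$T$, positive on all $(-1)$-curves. Then $K_T+D$ is nef, unless $T=\PP^2$ and $D^2\in\{1,4\}$, or $T$ is a $\PP^1$-bundle and $D$ has degree~$1$ on the fibers. In these exceptional cases, $D\cdot(K_T+D)=-2$ if $T$ is rational.
\end{lemma}

\begin{proof}
If $K_T+D$ is not nef, the cone theorem~\cite{M} shows that it is negative on a $K_T$-negative extremal ray. Such a ray is spanned by a $(-1)$-curve, a fiber of a $\PP^1$-bundle, or a line in $T=\PP^2$.
\end{proof}

Since $X$ is not ruled by lines, the class $A:=K+h$ is nef. We have
\begin{equation}\label{eq.A}
A\cdot h=2g-2,\qquad K^2=A^2+10-4g,\qquad 0\le 6A^2\le(2g-2)^2;
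\end{equation}
in particular, $g\ge1$ and $\delta\le3$. For a line~$l$ on~$S$,
\begin{equation}\label{eq.l}
K\cdot l=A\cdot l-1,\qquad l^2=-1-A\cdot l<0.
\end{equation}
We call $l$ \emph{exceptional} if $A\cdot l=0$. If $g=4$, then $K\cdot l=-Z\cdot l\le0$, so that every other line has $A\cdot l=1$ and $l^2=-2$; besides, $A^2=6+Z^2\le5$.

\begin{lemma}\label{lem.irr}
If $S$ is irrational, then $N(X)\le15$.
\end{lemma}

\begin{proof}
The surface is ruled over a curve of genus $q\ge1$. By~\eqref{eq.l}, all lines are components of reducible fibers. We have $K^2=8(1-q)-n$, where $n$ is the number of blow-ups of a minimal model, and $K^2\ge-6$ by~\eqref{eq.A}. Hence, the reducible fibers have at most $2n\le12$ components.
\end{proof}

From now on, $S$ is rational. Then $\rho=10-K^2=4g-A^2$.

\subsection{Big adjoint class}

\begin{lemma}\label{lem.big}
If $A^2>0$, then $N(X)\le24$.
\end{lemma}

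\begin{proof}
By~\eqref{eq.A}, either $g=3$ and $A^2\le2$, or $g=4$. As $A^\perp$ is negative definite, the exceptional lines are pairwise disjoint $(-1)$-curves. Let $e$ be their number. The Hodge index theorem, applied to $A$ and to the sum of $h$ and these lines, gives
\begin{equation}\label{eq.e}
(6+e)A^2\le(2g-2)^2.
\end{equation}
Contract the exceptional lines, and go on contracting $(-1)$-curves orthogonal to~$A$ as long as possible. After $n\ge e$ steps, we arrive at a surface~$T$ on which $A$ satisfies the hypotheses of Lemma~\ref{lem.adj}. Identifying classes on~$T$ with their pull-backs, we have
\[
h=A-K_T-\sum_{i=1}^ne_i,\qquad A\cdot(K_T+A)=2A^2-2g+2,
\]
where $e_i$ are the total transforms of the contracted curves. They are pairwise orthogonal and $e_i^2=-1$. The pair $(g,A^2)=(4,1)$ gives $A\cdot(K_T+A)=-4$, which contradicts Lemma~\ref{lem.adj}. Five cases remain.

\smallskip
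\emph{Case 1: $g=3$, $A^2=1$.} By Lemma~\ref{lem.adj}, $T=\PP^2$ and $A$ is the class of a line. (The only $\PP^1$-bundle with $A^2=1$ is $\mathbb F_1$, and it has a $(-1)$-curve orthogonal to~$A$.) Thus, $n=10$ and $h=4A-\sum e_i$. A line $aA-\sum m_ie_i$ with $a>0$ satisfies
\[
\sum m_i=4a-1,\qquad\sum m_i^2=a^2+a+1.
\]
The Cauchy--Schwarz inequality gives $a\le3$, and the solutions are
\[
l_I=A-\sum_{i\in I}e_i,\qquad l'_J=2A-\sum_{i\notin J}e_i,\qquad l''_j=3A-e_j-\sum_ie_i,
\]
where $I$ and $J$ are triples of indices. Distinct lines intersect non-negatively. Hence, two triples~$I$ share at most one index, so that each index is in at most four of them.
\begin{itemize}
\item If only lines $l_I$ occur, there are at most $\lfloor40/3\rfloor=13$ of them.
\item If $l''_j$ occurs, there is no other $l''$ and no~$l'$, and all $I$ avoid~$j$. This gives at most $1+12$ lines.
\item If exactly one $l'_J$ occurs, each $I$ meets~$J$. This gives at most $1+12$ lines.
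\item If several $l'_J$ occur, the triples $J$ are disjoint, and each $I$ meets two fixed ones. This gives at most $3+9$ lines.
\end{itemize}
Therefore, $N(X)\le e+13+\delta\le10+13+1=24$.

\smallskip
\emph{Case 2: $g=3$, $A^2=2$.} Here $\rho=10$ and $K^2=0$. By Riemann--Roch, $-K$ is effective. It has degree~$2$, so that at most two lines have $K\cdot l>0$. By~\eqref{eq.e}, $e\le2$, and Lemma~\ref{lem.Elkies} with $r=9$ allows at most $15$ lines with $K\cdot l=0$. Hence, $N(X)\le20$.

\smallskip
\emph{Case 3: $g=4$, $A^2=2$.} By Lemma~\ref{lem.adj}, $T$ is a $\PP^1$-bundle whose fiber $f_1$ has $A\cdot f_1=1$. Put $f_2:=A-f_1$. Then $f_2^2=0$, $f_1\cdot f_2=1$, $K_T=-2A$, and $n=12$. A non-exceptional line $a_1f_1+a_2f_2-\sum m_ie_i$ satisfies
\[
a_1+a_2=1,\qquad\sum m_i=2,\qquad\sum m_i^2=2+2a_1a_2\le2.
\]
Hence, it is $f_k-e_i-e_j$. For each $k=1,2$, the pairs $\{i,j\}$ must be disjoint. Thus, $N(X)\le12+6+6$.

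\smallskip
\emph{Case 4: $g=4$, $A^2=3$.} The class $K_T+A$ is nef and orthogonal to~$A$; hence, it is zero, and $n=6$. Write a non-exceptional line as $\lambda-\sum m_ie_i$, where $\lambda$ is a class on~$T$. Then $A\cdot\lambda=1$ and $\sum m_i=1$. The square $\lambda^2$ is odd and at most $1/3$. Since the line has square~$-2$, it is $\lambda-e_i$ with $\lambda^2=-1$.

Suppose that $k$ lines have the same index~$i$. Their classes~$\lambda$ have pairwise products at least~$1$, whence $k(k-2)\le(\sum\lambda)^2\le k^2/3$ and $k\le3$. Thus, $N(X)\le6+18$.

\smallskip
\emph{Case 5: $g=4$, $A^2\ge4$.} By~\eqref{eq.e}, $e\le3$. The other lines project to $h^\perp\cap K^\perp$, which has dimension $\rho-2\le10$. By Lemma~\ref{lem.Elkies}, $N(X)\le3+18$.
\end{proof}

\begin{example}\label{ex.24}
Take a smooth curve $B=\{b=0\}\subset\PP^1\times\PP^1$ of bidegree $(2,2)$ such that $\cO_B(1,-1)$ has order~$3$. It exists for each~$p$: embed an elliptic curve with a point of order~$3$ by two pencils of degree~$2$. The involutions of the two projections generate a group of order~$6$. Each free orbit consists of three fibers of either projection. Hence, the union of two free orbits is cut on~$B$ by a form~$c$ of bidegree $(3,3)$.

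In the cone over $\PP^1\times\PP^1$, with coordinates $(x_iy_j:w)$, consider the integral complete intersection $wb=c$. It has $12$ lines through the vertex, over the points $b=c=0$. Any other line lies over a ruling on which $b$ divides~$c$, and it is given by $w=c/b$. There are $12$ such rulings, so that we obtain a sextic with $24$ lines. It is not a $K3$-sextic, as the vertex has embedding dimension~$4$.
\end{example}

\subsection{Conic bundles}

\begin{example}\label{ex.25}
Take five lines $L_1,\ldots,L_5\subset\PP^2$, no three concurrent, and a point~$O$ that is not collinear with any two of the ten vertices $L_i\cap L_j$. Let $S$ be the blow-up of $O$ and the vertices, with exceptional curves $E_0$, $E_{ij}$, and let $H$ be the class of a line. The pencil $f:=H-E_0$ has ten reducible fibers $E_{ij}+(f-E_{ij})$. Put
\[
h:=2f-K=5H-3E_0-\sum E_{ij}.
\]
Then $h^2=6$ and $\chi(h)=5$. The direct image $\cV$ of $\cO(h)$ on~$\PP^1$ has rank~$3$ and degree~$2$, and $S$ embeds into $\PP(\cV)$ as a family of conics. A cubic through the vertices would contain all five~$L_i$. Hence, $H^0(h-2f)=H^0(-K)=0$, which forces $\cV=\cO(1)^2\oplus\cO$.

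The tautological system maps $\PP(\cV)$ onto a quadric cone in~$\PP^4$. It contracts one curve to the vertex and is an isomorphism elsewhere. Thus, $|h|$ maps $S$ birationally onto a non-degenerate surface~$X$ of degree~$6$, smooth away from the vertex. Since $K+h=2f$ is nef, $X$ is not ruled by lines, see~\eqref{eq.l}. The $20$ components of the reducible fibers and the five curves~$L_i$ are mapped to $25$ distinct lines. A general hyperplane section of~$X$ has arithmetic genus~$3$, so that $X$ is not a complete intersection.
\end{example}

\begin{lemma}\label{lem.sixth}
In Example~\ref{ex.25}, let $D:=4H-3E_0-\sum E_{ij}$. If $p\ne2$, this class is not effective. If $p=2$, it is the class of a line for a suitable choice of $L_i$ and~$O$.
\end{lemma}

\begin{proof}
Choose coordinates $(w:x_0:x_1)$ such that $O=(1:0:0)$, and let $L_i$ be given by $w=a_i:=\xi_ix_0+\eta_ix_1$. No three of the points $(\xi_i,\eta_i)$ are collinear. The quartics through the vertices are $\sum_ic_i\prod_{j\ne i}(w-a_j)$. Expanding $\sum c_i/(w-a_i)$ in powers of $1/w$, we see that such a quartic has multiplicity at least~$3$ at~$O$ if and only if
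\[
\sum c_i=\sum c_ia_i=\sum c_ia_i^2=0.
\]
If $p\ne2$, this says that $\sum c_iq(\xi_i,\eta_i)=0$ for all polynomials~$q$ of degree at most~$2$. There is a pair of lines through any four of the points that misses the fifth one. Hence, all $c_i=0$.

If $p=2$, take $\xi_i$ general and $\eta_i=\xi_i^2$. The vertices lie on the ten distinct lines $x_0=(\xi_i+\xi_j)x_1$ through~$O$, as required. There are only four conditions, $\sum c_i\xi_i^k=0$ for $k=0,1,2,4$, so that $D$ is effective. On~$S$, we have $D\cdot h=D\cdot f=1$ and $D\cdot L_i=0$. If $D$ were reducible, it would be the sum of a line~$v$ in a fiber and a section~$C$ with $h\cdot C=0$. Then $C\cdot L_i=-v\cdot L_i<0$ for some~$i$, which is impossible.
\end{proof}

\begin{lemma}\label{lem.conic}
If $A^2=0$ and $N(X)\ge25$, then $X$ is as in Example~\ref{ex.25}. Apart from the $25$ lines listed there, it can have only one line, of class~$D$.
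\end{lemma}

\begin{proof}
If $g=1$, then $A=0$ and $S$ is a weak del Pezzo surface of degree~$6$. It has at most six $(-1)$-curves, so that $N(X)\le9$.

Let $g\ge2$. By Riemann--Roch, $h^0(A)\ge g$. As $A$ is nef and $A^2=0$, the system $|A|$ is composed with a fibration $S\to\PP^1$ whose fiber~$f$ is proportional to~$A$. If $g=4$, then $|A|=|h-Z|$ is the system of all hyperplanes through a point of~$\pi(Z)$. The projection from this point maps $X$ to a curve, so that $X$ is a cone, which is excluded. Thus, $g=2$ or~$3$.

Since $K\cdot f=-h\cdot f<0$, the fibers are rational, $h\cdot f=2$, and $A=(g-1)f$. There are at most $\rho-2=4g-2$ reducible fibers, each containing at most two lines.

Consider a \emph{horizontal} line~$l$, i.e., one with $a:=f\cdot l>0$. Its projection to the orthogonal complement of $h$ and $f$ is $\bar l=l-\frac12ah-\frac12(1-3a)f$. If $m$ is another horizontal line and $b:=f\cdot m$, then \eqref{eq.l} and $l\cdot m\ge0$ give
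\[
|\bar l|^2=1+ga-\tfrac32a^2,\qquad\langle\bar l,\bar m\rangle\le\tfrac12(a+b-3ab).
\]
Hence, $a\le g-1$. For $n$ lines with $a=1$, we get
\begin{equation}\label{eq.sections}
0\le\Bigl|\sum\bar l\Bigr|^2\le\tfrac12n(2g-n),
\end{equation}
so that $n\le2g$. If $g=2$, it follows that $N(X)\le12+4+2$.

Thus, $g=3$ and $\delta\le1$, and there are at least four horizontal lines. They have $K\cdot l>0$, whereas $-K$ has degree~$2$. Therefore, $|{-K}|=\varnothing$, and $\delta=0$ by Lemma~\ref{lem.genus}. So there are at least five horizontal lines.

Suppose that one of them, $m$, has $f\cdot m=2$. Then $|\bar m|=1$, and there is no second such line, as the product would be at most $-4$. Two other horizontal lines give $|\bar l_1+\bar l_2|\le2$ and $\langle\bar m,\bar l_1+\bar l_2\rangle\le-3$, which is absurd. Hence, the horizontal lines are five or six sections of square~$-3$. At least $19$ lines lie in fibers, so that there are ten reducible fibers, each consisting of two $(-1)$-curves.

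Pick five horizontal lines $l_1,\ldots,l_5$, and let $d_{ij}$ be the number of fibers in which $l_i$ and $l_j$ meet different components. Then
\[
d_{ij}=-(l_i-l_j)^2=6+2l_i\cdot l_j\ge6.
\]
Each fiber separates at most six pairs, so that $\sum_{i<j}d_{ij}\le60$. Hence, the lines are disjoint, all $d_{ij}=6$, and each reducible fiber divides them into a pair and a triple.

Let $n_{ij}$ be the number of fibers whose pair is $\{l_i,l_j\}$, and put $n_i:=\sum_jn_{ij}$. We have $\sum n_i=20$ and $n_i+n_j-2n_{ij}=6$. Summing over $j\ne i$, we find $n_i=4$, and then $n_{ij}=1$. In each reducible fiber, contract the component meeting the pair. The $l_i$ become sections of square~$1$ of a Hirzebruch surface, which must be~$\mathbb F_1$. Thus, they are the pull-backs of five lines in~$\PP^2$, and $S$ and $h=2f-K$ are as in Example~\ref{ex.25}. So is~$X$, since $h^0(h)=5$.

If there is a sixth horizontal line~$l_6$, then \eqref{eq.sections} gives $l_1+\ldots+l_6=3h-6f$, i.e., $l_6=D$.
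\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Statement~(2) follows from Lemmata~\ref{lem.irr}, \ref{lem.big}, and~\ref{lem.conic} and Example~\ref{ex.25}. Statement~(1) and its sharpness follow from Lemmata~\ref{lem.conic} and~\ref{lem.sixth}. The surfaces in Example~\ref{ex.25} are not complete intersections. This gives~(3), which is sharp by Example~\ref{ex.24}.\qed

\section{Special $K3$-sextics}\label{S.special}

In this section, $X=Q\cap\{F=0\}$ is a $K3$-sextic whose quadric~$Q$ is singular. For smooth complex surfaces, the pencils used below were studied in \cite{D,DR}.

\subsection{Pencils of planes}\label{s.planes}
The quadric~$Q$ is a cone over a smooth conic or over $\PP^1\times\PP^1$. Accordingly, it has one or two pencils of planes, and each line on~$Q$ lies in one of these planes. Smooth rational curves do not move on~$S$. Hence, a general plane of a pencil cuts an integral cubic on~$X$, and the strict transform $E$ of this cubic has arithmetic genus~$1$. Thus, the pencil defines a genus one fibration of~$S$ with $h\cdot E=3$, and each line is a fiber component of such a fibration.

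Fix one of the fibrations. Let $\nu$ be the number of lines in its fibers, and let $\tau$ be the number of \emph{split} fibers, i.e., those containing three lines. A fiber with one line is reducible. A fiber with exactly two lines is not reduced, since its degree is~$3$. Hence, \S\ref{s.pencils} gives
\begin{equation}\label{eq.nu}
\nu\le
\begin{cases}
\min\{24,\ 12+\frac32\tau\}&\text{if the fibration is elliptic},\\
20&\text{if it is quasi-elliptic and $p=2$},\\
30&\text{if it is quasi-elliptic and $p=3$}.
\end{cases}
\end{equation}
If $Q$ has only one pencil, then $N(X)\le30$. From now on, $Q$ is the cone over $\PP^1\times\PP^1$, with coordinates $(x_iy_j:w)$, and
\[
F=\epsilon w^3+aw^2+bw+c,
\]
where $\epsilon\in\{0,1\}$ and $a,b,c$ have bidegrees $(1,1)$, $(2,2)$, $(3,3)$ in $(x,y)$. The two fibrations are given by $x$ and~$y$. By symmetry, we discuss the first one.

\begin{lemma}\label{lem.vertex}
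If $\epsilon=0$, then $\tau\le6$.
\end{lemma}

\begin{proof}
The vertex of~$Q$ is a rational double point of~$X$, so that $a\ne0$. Each split fiber has a line through the vertex. Such lines form the finite set $a=b=c=0$. It is cut on the conic $a=0$ by forms of degree at most~$3$, and so it has at most six points.
\end{proof}

\subsection{Characteristic other than three}

\begin{lemma}\label{lem.42}
If $p\ne3$, then $N(X)\le42$.
\end{lemma}

\begin{proof}
By~\eqref{eq.nu}, it suffices to show that $\tau\le6$ if the fibration is elliptic. By Lemma~\ref{lem.vertex}, we can assume that $\epsilon=1$. Completing the cube and changing the notation, we write $F=w^3-3bw+c$. The cubic over a point~$x$ is a product of linear factors if and only if $b=uv$ and $c=u^3+v^3$ for some linear forms $u,v$ in~$y$.

Let $\disc b$ be the discriminant with respect to~$y$. If it vanishes identically, then $u$ and $v$ are proportional in each split fiber, so that the three lines are concurrent. Such a fiber either is of type~$\mathrm{IV}$ or has more than three components. Its Euler number is at least~$4$, whence $\tau\le6$.

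Otherwise, write $c=c_0y_0^3+3c_1y_0^2y_1+3c_2y_0y_1^2+c_3y_1^3$ and put
\[
\Hess c:=(c_0c_2-c_1^2)y_0^2+(c_0c_3-c_1c_2)y_0y_1+(c_1c_3-c_2^2)y_1^2.
\]
The covariant $\Theta:=\Hess c-(\disc b)\,b$ has degree~$6$ in~$x$. It vanishes at the split fibers, where both terms equal $\det(u,v)^2uv$. If $\tau\ge7$, then $\Theta=0$. For a general~$x$, choose the coordinates $y$ so that $b=y_0y_1$. Then $\Hess c=y_0y_1$, and
\[
c_1=c_1(c_0c_3-c_1c_2)=c_0c_2^2-c_0c_2^2=0.
\]
Likewise, $c_2=0$, and so $c_0c_3=1$. Thus, a general fiber is reducible, a contradiction.
\end{proof}

\subsection{Characteristic three}

\begin{example}\label{ex.54}
Let $p=3$. In the chart $(z_0:z_1:z_2:z_3)=(1:x:y:xy)$, the surface~\eqref{eq.54} is
\begin{equation}\label{eq.affine}
w^3-w=x^3y-xy^3+\gamma xy,
\end{equation}
which is smooth. In the chart $z_1=1$, it is $w^3-z_0^2w=z_3(1-z_0^2z_3^2+\gamma z_0^2)$, which is smooth along $z_0=0$. The chart $z_2=1$ is similar. The only remaining point is the origin of the chart $z_3=1$. There, the equation has the form $w^3=z_1^2-z_2^2+z_1^2z_2^2(w+\gamma)$, and the point is of type~$\mathbf A_2$. Thus, $X_\gamma$ is a $K3$-sextic.

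The equation $(\xi^3+\gamma\xi)^3=\xi$ has nine distinct roots. Each root gives three lines
\[
x=\xi,\qquad w=-(\xi^3+\gamma\xi)y+j,\qquad j\in\mathbb F_3.
\]
Similarly, the roots of $(\eta^3-\gamma\eta)^3=\eta$ give $27$ lines $y=\eta$, $w=(\eta^3-\gamma\eta)x+j$. Hence, $N(X_\gamma)\ge54$.
\end{example}

\begin{lemma}\label{lem.54}
If $p=3$ and $N(X)\ge52$, then $N(X)=54$ and $X$ is projectively equivalent to some~$X_\gamma$.
\end{lemma}

\begin{proof}
Consider a fibration with $\nu\ge25$. It is quasi-elliptic. A fiber of type $\mathrm{IV}^*$ or $\mathrm{II}^*$ would give $\nu\le3+21$; hence, there are ten fibers of type~$\mathrm{IV}$. The degrees of the components of each one are $(1,1,1)$, $(2,1,0)$, or $(3,0,0)$, so that $\tau\ge8$.

Since $N(X)>30$, there is a line~$l$ not contained in a fiber. It projects to a ruling of $\PP^1\times\PP^1$ and, hence, is a section. Together with the fiber components, it spans a lattice of the maximal rank~$22$. Therefore, $h=3l+7E+v$, where $v$ is a rational combination of the components disjoint from~$l$. From $h^2=6$ we get $v^2=-18$, i.e.,
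\[
\sum(d_1^2+d_1d_2+d_2^2)=27.
\]
Here, the sum runs over the ten fibers, and $d_1,d_2$ are the degrees of the two components disjoint from~$l$. A split fiber contributes~$3$, and any other one contributes $0$, $1$, $4$, $7$, or~$9$. With $\tau\ge8$, the only solution is $\tau=9$, the last fiber contributing~$0$ and containing no lines. Thus, $\nu=27$.

As $27+24<52$, both fibrations are of this kind, and $N(X)\le54$. It remains to find the equation; then $N(X)=54$ by Example~\ref{ex.54}.

By Lemma~\ref{lem.vertex}, $\epsilon=1$. A split fiber consists of three concurrent lines $w=r+\lambda_iu$, where $r$ and $u\ne0$ are linear forms in~$y$ and the constants $\lambda_i$ are distinct. In this fiber,
\begin{equation}\label{eq.ab}
a=-u\sum\lambda_i,\qquad b=2ru\sum\lambda_i+u^2\sum_{i<j}\lambda_i\lambda_j.
\end{equation}

Assume that $a\ne0$. The resultant of $a$ and $b$ with respect to~$y$ has degree~$4$ in~$x$ and nine zeros, so that it vanishes. So does the resultant with respect to~$x$. Hence, $a$ divides~$b$, and a shift of~$w$ makes $b=0$. In at least eight split fibers we have $\sum\lambda_i\ne0$. There, \eqref{eq.ab} shows that $r$ is a multiple of~$u$, so that $c$ is a multiple of~$a^3$. This last condition has degree~$6$ in~$x$; hence, it holds in a general fiber, which is then reducible. This contradiction shows that $a=0$.

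Now $\sum\lambda_i=0$, so that $b=-(\lambda_1-\lambda_2)^2u^2\ne0$ in each split fiber. The discriminants of~$b$ with respect to $y$ and~$x$ have degree~$4$ and nine zeros each. Hence, they vanish, and $b=-q^2$ for a form $q\ne0$ of bidegree $(1,1)$.

A general fiber is singular, and $\partial F/\partial w=-q^2$ vanishes at its singular point. Therefore, both derivatives $\partial c/\partial y_j$ vanish on the component of $\{q=0\}$ that dominates the $x$-line. The same holds with $x$ and $y$ interchanged. If $q$ were irreducible, $X$ would be singular along the curve $q=0$. Thus, we can assume that $q=x_0y_0$.

In the affine coordinates $x=x_1/x_0$, $y=y_1/y_0$, the conditions on the derivatives say that $c$ is a combination of the monomials $x^iy^j$ with $i,j\in\{0,1,3\}$. Shifting $w$ by a combination of $1,x,y,xy$, we reduce the equation to
\[
w^3-w=\alpha x^3y+\beta xy^3+\gamma xy+\mu x+\mu'y.
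\]
Here $\alpha\beta\ne0$, as otherwise $X$ is singular along $w=x_0=0$ or $w=y_0=0$. The translation $x\mapsto x+\xi$, followed by a shift of~$w$, adds $\alpha\xi^3+\gamma\xi+(\beta\xi)^{1/3}$ to~$\mu'$ and preserves the other coefficients. Hence, we can make $\mu'=0$ and, likewise, $\mu=0$. Rescaling $x$ and~$y$, we arrive at~\eqref{eq.affine}.
\end{proof}

\section{Non-special $K3$-sextics}\label{S.nonspecial}

In this section, $X=Q\cap\{F=0\}$ is a $K3$-sextic with $Q$ smooth. The resolution separates the lines through a singular point. Hence, two lines intersect on~$S$ if and only if they meet at a smooth point of~$X$. Three lines pairwise intersecting on~$S$ would therefore be coplanar. Since $Q$ contains no planes, the intersection graph of lines has no triangles.

\subsection{Valencies}
Over~$\mathbb C$, the bound $\val l\le9$ for triangle free graphs is proved in \cite[\S\,3.1]{DR} by lattice theory. Instead, we adapt Segre's count of inflectional tangents along a line on a quartic~\cite{Segre}, cf.\ also~\cite{RS:64}.

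\begin{lemma}\label{lem.val}
If $\val l\ge10$ for some line~$l$, then $p=2$ and $N(X)\le53$.
\end{lemma}

\begin{proof}
Choose coordinates $(s:t:y_0:y_1:y_2)$ so that $l=\{y=0\}$ and $Q$ is given by $sy_1+ty_2+y_0^2=0$. We are free to change $(s,t)$ linearly, with the dual change of $(y_1,y_2)$. For now, let $s=0$ be a general point of~$l$. Putting $s=1$, write
\[
F=(a_0+a_1t+a_2t^2)+(b_0+b_1t)+c,
\]
where $a_i$, $b_i$, $c$ are forms in~$y$ of degrees $1$, $2$, $3$. The other lines on~$Q$ through the point $t\in l$ are
\[
l_{t,z}\colon\ \varepsilon\mapsto(1:t-z^2\varepsilon:\varepsilon y),\qquad y=(z,-t,1),\quad z\in\Bbbk.
\]
The restriction of~$F$ to $l_{t,z}$ is $\varphi_1\varepsilon+\varphi_2\varepsilon^2+\varphi_3\varepsilon^3$, where
\begin{align*}
\varphi_1&=a_0+a_1t+a_2t^2=\alpha(t)z-\beta(t),\\
\varphi_2&=-z^2(a_1+2a_2t)+b_0+b_1t,\\
\varphi_3&=z^4a_2-z^2b_1+c,
\end{align*}
with $\deg\alpha\le2$ and $\deg\beta\le3$. The point $t$ is singular on~$X$ if and only if $\alpha(t)=\beta(t)=0$. Hence, the lines counted by $\val l$ have $\alpha(t)\ne0$ and $z=\beta/\alpha$. In particular, $\alpha\ne0$, and $\deg\alpha=2$ by the choice of the point $s=0$.

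Substitute $z=\beta/\alpha$, so that $\varphi_2$ and $\varphi_3$ become rational functions of~$t$. They have at least ten common zeros. They do not both vanish identically, since $X$ has finitely many lines.

At infinity we have $y=O(t)$, and $\varphi_1=0$ implies $a_2=O(1)$. Thus, $\varphi_2=O(t^3)$ and $\varphi_3=O(t^4)$. If $z$ has $d\le2$ finite poles, counted with multiplicity, then
\[
\deg\varphi_2\le3d+3\le9,\qquad\deg\varphi_3\le5d+4.
\]
It follows that $\varphi_2=0$ and $d=2$. The latter means that $X$ is smooth along~$l$. Modulo terms of degree at most~$2$ in~$z$, we have $\varphi_2=-\alpha'z^3$. Comparing the poles, we see that $\alpha$ divides~$\alpha'$. Therefore, $\alpha'=0$, i.e., $p=2$ and $\alpha$ is a square.

Now move the root of~$\alpha$ to $s=0$; no other line of~$X$ passes through this point. We can assume that $\alpha=1$, so that $z=\beta(t)$ is a cubic polynomial. Translating~$t$, we make $\beta=\kappa t^3+O(t)$ with $\kappa\ne0$. The forms $a_1,a_2$ do not involve~$y_0$, and the absence of $t^2$ in~$\beta$ means that
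\[
a_2=\kappa t+\kappa',\qquad a_1=\kappa't+O(1)
\]
for some constant~$\kappa'$. The vanishing of the coefficient of $t^7$ in $\varphi_2$ shows that the coefficient of $y_0^2$ in~$b_1$ is also~$\kappa'$. Hence,
\[
\varphi_3=\kappa tz^4+O(t^{10})=\kappa^5t^{13}+O(t^{10}).
\]
So the $13$ roots of~$\varphi_3$ sum up to~$0$. If $k$ of them are distinct, then $\val l=k$.

Let $m\subset X$ be a line skew to~$l$. The hyperplane spanned by $l$ and~$m$ cuts a smooth quadric on~$Q$; hence, its equation involves~$y_0$. The lines on this quadric that meet $l$ at finite points are $l_{t,\lambda(t)}$, where $\lambda$ is a polynomial of degree at most~$1$. The polynomial $\lambda$ determines the hyperplane. It comes from at most two lines~$m$, as $X$ cuts a curve of bidegree $(3,3)$ on the quadric.

The line $m$ meets $l_{t,\lambda(t)}$ at a point $1/\varepsilon=\theta(t)$, where $\theta$ is a polynomial. Thus, $\theta^2\varphi_1+\theta\varphi_2+\varphi_3=0$ for $z=\lambda(t)$. Reducing modulo $\beta-\lambda$, we conclude that the cubic $\beta-\lambda$ divides the polynomial $\varphi_3$ of degree~$13$. The roots of this cubic sum up to~$0$. Therefore,
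\[
N(X)\le1+k+2n,
\]
where $n$ is the number of monic cubic divisors of $\varphi_3$ whose roots sum up to~$0$. The roots of such a divisor are either three distinct non-zero elements, or $t,t,0$ with $t$ a multiple root of~$\varphi_3$. Two triples of the first kind share at most one element.

If $k=13$, no root is in five triples. Indeed, the $11$ roots involved would sum up to~$0$, and the other two would coincide. Hence, $n\le17$ and $N(X)\le48$.

Let $k\le12$. If $0$ is not a root, each root is in at most five triples, and $n\le20$. If $0$ is a root, then $n\le\frac16(k-1)(k-2)+13-k<20$. In both cases, $N(X)\le53$.
\end{proof}

\subsection{Two bounds}
The first bound uses the count of fiber components and sections of a pencil, as in \cite{D,DR}.

\begin{lemma}\label{lem.53}
One has $N(X)\le53$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.val}, we can assume that all valencies are at most~$9$. If four lines form a cycle, this cycle is a fiber of type~$\mathrm I_4$, and the fibration is elliptic. Its fibers contain at most $24$ lines. Each other line meets one of the four, whence $N(X)\le24+4\cdot7=52$.

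Otherwise, the graph has no cycles of length $3$ or~$4$. Counting paths of length~$2$, we see that the average valency~$d$ satisfies $d^2\le N-1$, where $N:=N(X)$. Lemma~\ref{lem.Elkies} with $r=21$ gives $148N\le21\bigl(168+24\sqrt{N-1}\bigr)$, whence $N\le47$.
\end{proof}

\begin{lemma}\label{lem.49}
If $p\ne2,3$, then $N(X)\le49$.
\end{lemma}

\begin{proof}
Identify $Q$ with the variety of isotropic lines in a symplectic~$\PP^3$. The lines on~$Q$ are parametrized by this~$\PP^3$. The linear forms on them constitute the bundle $\cN(1)$, where $\cN$ is the null correlation bundle. The cubic~$F$ defines a section of $V:=(S^3\cN)(3)$, whose zeros are the lines on~$X$. The homology of its Koszul complex has finite support. Hence, the hypercohomology spectral sequence gives
\[
N(X)\le\sum_{i=0}^3h^i\bigl((\Lambda^iV^*)(4)\bigr).
\]
As $p\ne2,3$, the bundles $S^3\cN$ and $S^4\cN$ are self-dual, and $\Lambda^2S^3\cN=S^4\cN\oplus\cO$. By Serre duality, the sum equals
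\[
35+h^1\bigl((S^3\cN)(1)\bigr)+h^1\bigl((S^4\cN)(-2)\bigr)+h^0\bigl((S^3\cN)(1)\bigr).
\]

Let $W\subset Q\times\PP^3$ be the incidence variety, with hyperplane classes $h$ and~$\eta$. The bundle $(S^a\cN)(b)$ has the same cohomology as the line bundle $ah+(b-a)\eta$ on~$W$. The map $W\to Q$ is a $\PP^1$-bundle with relative canonical class $h-2\eta$, and the direct image $\Sigma$ of $\cO(\eta)$ has determinant $\cO(1)$.

For $(a,b)=(3,1)$, the only non-zero direct image on~$Q$ is $R^1=\cO_Q(2)$. Thus, $h^0=0$ and $h^1=14$. For $(a,b)=(4,-2)$, it is $R^1=(S^4\Sigma)^*(3)=(S^4\Sigma)(-1)$. Thus, $h^1=h^0(W,4\eta-h)$, which vanishes since $4\eta-h$ is negative on the fibers of $W\to\PP^3$. The sum is $35+14=49$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.54} and Addendum~\ref{add}}\label{proof.54}
By Theorem~\ref{th.main}, we can assume that $X$ is a $K3$-sextic. If it is non-special, then $N(X)\le53$ by Lemma~\ref{lem.53}, and $N(X)\le49$ for $p\ne2,3$ by Lemma~\ref{lem.49}. If it is special, we apply \S\ref{s.planes}, together with Lemma~\ref{lem.42} for $p\ne3$ or Lemma~\ref{lem.54} for $p=3$. The properties of~$X_\gamma$ are established in Example~\ref{ex.54}.\qed

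\end{document}
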